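\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\Th}[1]{Th.~\ref{thm:#1}}
\newcommand{\Lem}[1]{Lem.~\ref{lem:#1}}
\newcommand{\Sec}[1]{\S \ref{sec:#1}}
\newcommand{\App}[1]{Appendix~\ref{app:#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Imag}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Quadratic Volume-Preserving Maps:\\ Pearls Around Pearls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that a quadratic volume-preserving diffeomorphism of $\R^3$ can have an infinite hierarchy of vortex bubbles, in which each level forms a \textit{string of pearls} along the central circle of the previous one. This was conjectured by Dullin and Meiss. For almost every quadratic nonlinearity, and for an explicit dense set of rational ones, there is a Cantor set of such parameters near every point of the supercritical saddle-center-Neimark-Sacker (SCNS) line. Each bubble contains an invariant solid torus that confines all of the later levels, and these tori shrink to a Lyapunov stable Cantor set. Every step of the construction requires a high-order resonant coefficient to be nonzero, and the family leaves no room to arrange this by perturbation. We prove it by reducing the map modulo two, and then return to real parameters with a cyclotomic form of Hilbert's irreducibility theorem.
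\end{abstract}

\section{Introduction}\label{sec:Intro}

The three-dimensional counterpart of the area-preserving H\'enon map is
\begin{equation}\label{eq:map}
 f(x,y,z)=\begin{pmatrix} x+y\\ y+z-\eps+\mu y+P(x,y)\\ z-\eps+\mu y+P(x,y)\end{pmatrix},
 \qquad P(x,y)=ax^2+bxy+cy^2 .
\end{equation}
It arises both as a normal form near a triple-one multiplier \cite{DM08} and in the classification of quadratic maps with quadratic inverses \cite{LM98}. Dullin and Meiss \cite{DM09} studied its bounded orbits near the line $\eps=0$, $-4<\mu<0$, on which a fixed point has multipliers $1,\lambda,\bar\lambda$ with $|\lambda|=1$. They obtained the cubic normal form of this SCNS bifurcation. In the supercritical case it has a vortex bubble, with two saddle-foci as its poles and a family of tori surrounding an invariant circle. Their computations showed that when the rotation number of the circle becomes rational, the circle can break into a string of smaller bubbles, or pearls. They closed by conjecturing that for some parameter values this process repeats without end, giving linked pearls around pearls at every level.

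In this paper we prove that conjecture. Call $P$ \textit{admissible} if $a\ne0$ and the ratios $b/a$ and $c/a$ are either
\begin{itemize}
\item[(i)] rational, with even numerators and odd denominators; or
\item[(ii)] algebraically independent over $\Q$.
\end{itemize}
The first class is dense and includes $P=ax^2$; the second has full measure. Our main result, \Th{main} in \Sec{Hierarchy}, is that for every admissible $P$ the infinite hierarchy occurs for a Cantor set of $(\eps,\mu)$ near each point of the supercritical SCNS line. The result concerns the map \eqref{eq:map} itself, with no truncation and no added perturbation.

The proof is an induction on curves of SCNS points. In \Sec{SCNS} we list the nondegeneracy conditions that will be carried along, and verify them for the fixed points of $f$. In \Sec{Tori} we show that near a resonance $\lambda^q=1$ of high order the bubble contains a true invariant solid torus. In \Sec{Pearls} we show that if one coefficient $R$ of the resonant normal form is nonzero, then a new SCNS curve, with $q$ times the period, lies inside this torus and satisfies the same conditions.

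The difficulty is to show that $R\neq0$. At later levels, $R$ is a coefficient of very high degree of a very high iterate, evaluated at a periodic point that is not known explicitly. We deal with this in \Sec{Coefficient}. Modulo two, squaring is additive, and $R$ becomes a product of nonzero factors at certain complex points of the SCNS curve where $q=2^j+1$. We then show that Galois conjugates of these points lie on any given real arc of the curve.

\section{Contexts}\label{sec:Contexts}

Our argument draws on three lines of earlier work.

The first concerns the bubble. Its normal form for divergence-free vector fields is due to Broer \cite{Broer81}, and the persistence of codimension-one tori in volume-preserving maps to Cheng and Sun \cite{CS90} and Xia \cite{Xia92}. Broer, Sim\'o and Vitolo \cite{BSV08} analyzed a resonance similar to the string of pearls in a dissipative model. Later studies treat resonances of two-tori \cite{DM12}, the invariant manifolds of the poles \cite{MJ13}, and trapping near a bubble \cite{MMSV18}. To our knowledge, the hierarchy proposed in \cite{DM09} has remained open.

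The second is the hierarchy of islands around islands of an area-preserving map \cite{Meiss86}. For generic systems, structures of this kind are obtained by making a new perturbation at each level \cite{Zehnder73, MM80}. Our construction by nested neighborhoods follows that classical pattern, but $P$ is fixed and only $(\eps,\mu)$ may move.

The third is the use of arithmetic to prove nondegeneracy for polynomial maps. This goes back to Gleason's two-adic proof that the centers of the Mandelbrot set are simple roots \cite{DH85}. Related methods have been applied to the multiplicity of parabolic points by Buff, \'Ecalle and Epstein \cite{BEE13} and by Buff, Huguin and Vivas \cite{BHV26}. We need a statement for orbits of unbounded period, and on a prescribed real branch of a curve that may have many branches. The tool that selects the branch is a theorem of Dvornicich and Zannier \cite{DZ07}.

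\section{Saddle-Center-Neimark-Sacker Bifurcation}\label{sec:SCNS}

In this section and the next two, $G=G_p$ is a real-analytic family of volume and orientation-preserving diffeomorphisms of $\R^3$, with $p\in\R^2$. In the application, $G=f^n$ and $p=(\eps,\mu)$.

\subsection{Regular Points}\label{sec:Regular}

Suppose that $G_{p_*}$ has a fixed point $\xi_*$ with multipliers $1,\lambda,\bar\lambda$, where $|\lambda|=1$ and $\lambda^k\ne1$ for $1\le k\le4$. There are coordinates $(u,z)\in\C\times\R$ in which the cubic Taylor polynomial commutes with all rotations of $u$ \cite{DM09}, so that
\begin{equation}\label{eq:cubic}
\begin{split}
 z'&=z+\alpha z^2+\beta|u|^2+\cO(3),\\
 u'&=\lambda u\exp(Az+Bz^2+C|u|^2)+\cO(4).
\end{split}
\end{equation}
Write $A=A_r+iA_i$, and similarly for $B$ and $C$. Since the map preserves a smooth density and $z'-z=\cO(2)$, its Jacobian has no term linear in $z$. Thus $A_r=-\alpha$. We define the \textit{twist} to be
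\begin{equation}\label{eq:twist}
 \cT=\det\begin{pmatrix}0&\alpha&\beta\\ A_r&B_r&C_r\\ A_i&B_i&C_i\end{pmatrix}.
\end{equation}
The rows are the coefficients of $z,z^2,|u|^2$ in the functions $z'-z$, $\log|u'/u|$ and $\arg(u'/\lambda u)$. Two normal forms are related by a transformation that commutes with rotations through cubic degree. Up to $\cO(3)$, such a transformation rescales the first function and adds multiples of it to the other two. Hence the condition $\cT\ne0$ does not depend on the coordinates; neither does the sign of $\alpha\beta$.

Let $\ell$ be the left eigenvector for the multiplier $1$. If $\alpha\ne0$ and $\ell\cdot\partial_pG\ne0$, the implicit function theorem shows that the fixed points with a multiplier $1$ form an analytic curve through $(p_*,\xi_*)$. Along it the other multipliers stay on the unit circle. We say that $(p_*,\xi_*)$ is a \textit{regular} SCNS point if
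\begin{itemize}
\item[(R1)] $\alpha\beta>0$, that is, the bifurcation is supercritical, and $\cT\neq0$;
\item[(R2)] $\ell\cdot\partial_pG\ne0$; and
\item[(R3)] $\lambda$ has nonzero derivative along this curve.
\end{itemize}
These conditions are open, so each regular point lies on a \textit{regular arc}, parameterized by $\lambda$.

We will twice need \eqref{eq:twist} for a map $\id+tZ$ with $t$ small, at a zero of $Z$ where $DZ$ has eigenvalues near $0$ and $\pm i\Omega\ne0$. In the normalization, each divisor is $t$ times a nonzero analytic function, and each term to be removed is divisible by $t$. Consequently:
\begin{itemize}
\item[($*$)] The entries of \eqref{eq:twist}, divided by $t$, are analytic functions of $t$ and of the three-jet of $Z$. At $t=0$ they are the normal form coefficients of the vector field $Z$.
\end{itemize}

\subsection{Fixed Points of the Quadratic Map}

When $\eps=0$, the origin is a fixed point of \eqref{eq:map} with $\lambda+\lambda^{-1}=2+\mu$. If the right eigenvectors have first component one, then $\ell=(1,0,-1/\mu)$ and
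\[
 \ell\cdot\partial_\eps f=\frac1\mu,\qquad \alpha=-\frac a\mu,\qquad \beta=-\frac{2a+(b-2c)\mu}{\mu}.
\]
As was found in \cite{DM09}, the bifurcation is supercritical when
\begin{equation}\label{eq:super}
 -4<\mu<0,\qquad a\,\bigl(2a+(b-2c)\mu\bigr)>0 .
\end{equation}
If $a\ne0$, this holds on an interval that ends at $\mu=0$.

\begin{lem}\label{lem:base}
For all but finitely many $\mu$ satisfying \eqref{eq:super}, the origin is a regular SCNS point of $f$ at $(0,\mu)$.
\end{lem}

\begin{proof}
Only $\cT\neq0$ remains to be shown. With $\bar\lambda$ replaced by $\lambda^{-1}$, the normalization uses only rational operations, so $\cT$ is a rational function of $\lambda$. It suffices to show that it is nonzero for small $|\mu|$. Set $\mu=-t^2$ and scale $x,y,z$ by $t^3/a$, $t^4/a$, $t^5/a$. Then $f=\id+tZ$, and at $t=0$ the field $Z$ is that of the equation $\dddot X+\dot X=X^2$. By $(*)$ we may compute with this equation.

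Choose normal form coordinates with $\dot z=\alpha z^2+\beta|u|^2$ and $\dot u=u(i+Az+Bz^2+C|u|^2)$ to the required order. After absorbing the zeroth and first harmonics of $X$ into $z$ and $u$, we have
\[
 X=z+u+\bar u+ku^2+\bar k\bar u^2+\cO(3),
\]
where the remainder contains neither of those harmonics. The zeroth harmonic of the equation gives $\alpha=1$ and $\beta=2$. The second gives $-6ik=1$. Writing the time derivative as $i+d$, the first gives
\[
 (-2d+3id^2+d^3)u=2zu+2k|u|^2u+\cO(4).
\]
Here $du=u(Az+Bz^2+C|u|^2)$, $d^2u=u\bigl(A^2z^2+A(z^2+2|u|^2)\bigr)$ and $d^3u=0$, up to $\cO(4)$. Thus $A=-1$, $B=0$ and $C=-19i/6$, and the determinant is $-19/6$.
\end{proof}

\subsection{Resonant Normal Form}

Now consider a regular point with $\lambda=e^{2\pi il/q}$, where $\gcd(l,q)=1$ and $q\ge5$. Shift the parameters so that $p_*=0$, and let $\cR$ be the rotation $u\mapsto\lambda u$. We use Takens' normal form \cite{Takens74}, with divergence-free generators as in \cite{Broer81, DM09}, and treat $p$ as an additional variable. The normalization makes the $(q-1)$-jet of $G$ commute with $\cR$, and the unipotent jet $\cR^{-1}G$ then has a logarithm. This gives analytic coordinates, with constant Jacobian, in which
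\begin{equation}\label{eq:takens}
 G=\cR\circ\exp X+\cO(q).
\end{equation}
The vector field $X$ is a polynomial of degree $q-1$ in $(u,\bar u,z,p)$, is divergence free, and commutes with $\cR$. Its linear part is a linear function of $p$ times $\partial_z$. Only one conjugate pair of monomials of degree less than $q$ commutes with $\cR$ but not with all rotations. Thus
\[
 X=X^0+R\,\bar u^{q-1}\partial_u+\bar R\,u^{q-1}\partial_{\bar u},
\]
where $X^0$ is rotationally symmetric and $R\in\C$.

Since $\alpha\beta>0$, we can scale so that $\alpha=\beta=1$. A translation of $z$, linear in $p$, removes the terms $pz$ from $\dot z$. The field $X^0$ becomes
\begin{equation}\label{eq:X0}
 \dot z=-\delta+z^2+|u|^2+\ldots,\qquad \dot u/u=i\nu+Az+Bz^2+C|u|^2+\ldots,
\end{equation}
with $A=-1+iA_i$. The omitted terms have weight at least three, when $u$ and $z$ have weight one and $p$ has weight two. The real linear forms $\delta(p)$ and $\nu(p)$ are independent by (R2) and (R3), and we use them as parameters. Passing from a field to its time-one map only adds multiples of the first row of \eqref{eq:twist} to the others. Hence
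\[
 \cT=\hat C-\hat B,\qquad \hat B\equiv B_i+A_iB_r,\quad \hat C\equiv C_i+A_iC_r .
\]

We call the resonance \textit{active} if $R\ne0$. This has a description that is free of coordinates. At $p=p_*$, look for a complex polynomial curve $K(v)=\xi_*+K_1v+K_2v^2+\ldots$, with $K_1\ne0$, such that
\begin{equation}\label{eq:curve}
 G(K(v))=K(\lambda v)+\cO(v^q).
\end{equation}
Given the eigenvector $K_1$, the coefficients $K_2,\ldots,K_{q-2}$ are uniquely determined, since $\lambda^k$ is not a multiplier for $2\le k\le q-2$. In the complexified coordinates of \eqref{eq:takens}, they describe the $u$-axis. At degree $q-1$ we have $\lambda^{q-1}=\lambda^{-1}$, and the obstruction to a solution is $\lambda^{-1}\bar R$. Thus \textit{the resonance is active if and only if \eqref{eq:curve} has no solution.}

\section{Invariant Tori}\label{sec:Tori}

To magnify the bubble, set
\begin{equation}\label{eq:scale}
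 \delta=h^2,\quad \nu=h^2\Delta,\quad u=hU,\quad z=h\zeta,\qquad h>0,\quad |\Delta+\hat C|<1 .
\end{equation}
On bounded sets, \eqref{eq:takens} becomes
\begin{equation}\label{eq:scaled}
 G=\cR\circ\exp h\bigl(Y^0+h^{q-3}Y^1\bigr)+\cO(h^{q-1}),
\end{equation}
where $Y^0=X^0/h$ and $Y^1=R\bar U^{q-1}\partial_U+\bar RU^{q-1}\partial_{\bar U}$. All of these terms are analytic in $(h,\Delta)$, including at $h=0$, so the error estimates below also hold for derivatives. At $h=0$ the field $Y^0$ is Hill's vortex with swirl $A_i$:
\begin{equation}\label{eq:hill}
 \dot U=A\zeta U,\qquad \dot\zeta=-1+\zeta^2+|U|^2 .
\end{equation}
The equations $U'-U=0$ and $(\zeta'-\zeta)/h=0$ have simple solutions $(U,\zeta)=(0,\pm1)$ at $h=0$. Hence $G$ has two fixed points near these, the \textit{poles}. Their multipliers are $1\pm2h$, $\lambda(1\pm hA)$ and its conjugate, up to $\cO(h^2)$. The poles are therefore saddle-foci of opposite types.

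\subsection{Frequency Map}

Let $U=\sqrt\rho\,e^{i\theta}$. Since $Y^0$ is symmetric and divergence free, its projection onto $(\rho,\zeta)$ is Hamiltonian. At $h=0$ there is a center at $(1,0)$, and \eqref{eq:hill} implies $\ddot\zeta=-2\zeta+2\zeta^3$. On the closed orbit with $s=\max\zeta^2$, the substitution $\zeta=\sqrt s\sin\varphi$ gives $\dot\varphi^2=2-s(1+\sin^2\varphi)$. Expanding the resulting integrals, we find that the frequency of this orbit and the time average of $\zeta^2$ are
\begin{equation}\label{eq:series}
 \Omega_0=\sqrt2\Bigl(1-\frac38s-\frac{21}{256}s^2+\ldots\Bigr),\qquad
 m=\frac12s+\frac1{32}s^2+\ldots .
\end{equation}
At $s=0$ both first derivatives are nonzero, and so is the Wronskian $m'\Omega_0''-m''\Omega_0'=-15\sqrt2/256$. The energy is $-\frac12(1-s)^2$, so the action $J$ is an analytic function of $s$ with nonzero derivative. These three quantities are therefore also nonzero when the derivatives are taken with respect to $J$, as they will be from now on.

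For the longitudinal motion, \eqref{eq:X0} gives
\[
 \frac{d}{dt}\bigl(\theta+A_i\log|U|\bigr)=h\bigl(\Delta+\hat B\zeta^2+\hat C\rho\bigr)+\cO(h^2).
\]
Since $\dot\zeta$ has zero average, the average of $\rho$ is $1-m+\cO(h)$. An analytic Hamiltonian with one degree of freedom is conjugate to its Birkhoff normal form near a nondegenerate center, analytically in parameters. Let $w\in\C$ be the resulting coordinate, with $J=\frac12|w|^2$. Removing the oscillating part of the last equation by integration along the closed orbits gives an angle $\vartheta=\theta+A_i\log|U|+\cO(h)$, such that $\vartheta-\theta$ depends only on $w$ and the parameters. In these coordinates $Y^0$ is
\begin{equation}\label{eq:AA}
\begin{split}
 \dot\vartheta&=h\,g(J),\qquad\ \ g=\Delta+\hat C-\cT m(J)+\cO(h),\\
 \dot w&=i\Omega(J)w,\qquad \Omega=\Omega_0(J)+\cO(h).
\end{split}
\end{equation}
Fix $J_0>0$ so small that these coordinates are defined, and $\Omega_0$ and the Wronskian are nonzero, for $J\le2J_0$. Let $\cU$ be the tube $J\le\frac12J_0$.

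\subsection{Persistence}

The two frequencies in \eqref{eq:AA} vary on different scales. We therefore need a KAM theorem whose smallness condition depends polynomially on the twist. One is proved in \App{KAM}.

\begin{lem}\label{lem:ring}
There is an absolute constant $q_0\ge5$ with the following property. If $q\ge q_0$ and $h$ is small, then for every $\Delta$ in \eqref{eq:scale} the map $G$ has an invariant analytic torus, which is a graph within $h^3$ of $J=J_0$. On it, $G$ is conjugate to a translation. It bounds an invariant solid torus that contains $\cU$ in its interior.
\end{lem}

\begin{proof}
Use the angles $(\vartheta,\arg w)/2\pi$ and the action $J$. On a fixed complex neighborhood of $J=J_0$, the map $G$ is within $\cO(h^{q-2})$ of the integrable map with rotation vector
\[
 \omega(J)=\Bigl(\frac lq+\frac{h^2g(J)}{2\pi},\ \frac{h\Omega(J)}{2\pi}\Bigr).
\]
Since $\cT\ne0$, the Wronskian of $g$ and $\Omega$ at $J_0$ is bounded away from zero. So for each $k\in\Z^2\setminus\{0\}$, one of $|k\cdot\omega'(J_0)|$ and $|k\cdot\omega''(J_0)|$ is at least a constant times $h^2|k|$. These quantities vary by $\cO(h^4|k|)$ on $|J-J_0|<h^3$. Thus (K1) and (K2) of \Lem{KAM} hold with $r=h^3$, provided that $q\ge3M+3$.

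A graph over the angles bounds a solid torus that overlaps its image. If the graph missed its own image, one of the two solids would lie strictly inside the other. This is impossible since their volumes are equal, so (K3) holds. \Lem{KAM} gives the torus, and the solid that it bounds is invariant because $G$ is a homeomorphism of $\R^3$.
\end{proof}

\section{\textit{String of Pearls} Bifurcations}\label{sec:Pearls}

The central circle of the symmetric system is resonant when $g(0)=0$. We now describe what happens to it under $G$. Near the SCNS curve, this establishes the bifurcation predicted in the first case of \cite[Conjecture 1]{DM09}, and shows that each active resonance has both a supercritical and a subcritical side.

\begin{thm}\label{thm:string}
Suppose that a regular SCNS point has an active resonance of order $q\ge5$. For small $h$ there are analytic functions $\Delta_\pm(h)=-\hat C+\cO(h)$, with
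\[
 \Delta_+-\Delta_-=2h^{q-4}\bigl(|AR|+\cO(h)\bigr),
\]
that have the following properties.
\begin{enumerate}
\item The fixed points of $G^q$ in $\cU$ lie on a closed curve $S$, the \textit{string}. It depends analytically on $p$, and is within $\cO(h)$ of the circle $|U|=1$, $\zeta=0$ in the $C^1$ norm.
\item They form two orbits of period $q$ when $\Delta_-<\Delta<\Delta_+$, one when $\Delta=\Delta_\pm$, and none otherwise.
\item When $\Delta=\Delta_\pm$, they are SCNS points of $G^q$, and $S$ is tangent at each of them to the eigenvector with multiplier $1$.
\item One of the two boundaries is a regular arc for $G^q$. On the other, $\alpha\beta<0$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $t=qh$ and $\kappa=h^{q-3}$, so that $\kappa\le h^2$. In the coordinates $(\vartheta,w)$, write $G^q=\id+tZ$. Since $\cR$ commutes with $Y^0$ and $Y^1$, \eqref{eq:scaled} and \eqref{eq:AA} give
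\[
 Z=Z^0+\kappa\bigl(Y^1+\cO(h)\bigr),\qquad
 Z^0=\Bigl(hg(J),\ \frac{e^{it\Omega(J)}-1}{t}\,w\Bigr).
\]
Because $\Omega\neq0$, the $w$-component of $Z$ vanishes in $\cU$ exactly on an analytic graph $w=W(\vartheta)=\cO(\kappa)$. This is the curve $S$. On it, the $\vartheta$-component is
\[
 \Psi(\vartheta)=hg(0)+\kappa\bigl(V(\vartheta)+\cO(h)\bigr),
\]
where $V$ is the $\vartheta$-component of $Y^1$ at $w=0$ and $h=0$. There $|U|=1$, and $Y^1$ gives $\dot U/U=Re^{-iq\theta}$. Since $\vartheta=\theta+A_i\log|U|$,
\[
 V(\vartheta)=\Imag\bigl((1+iA_i)Re^{-iq\vartheta}\bigr).
\]
This is a sinusoid of amplitude $|AR|\ne0$.

Let $\Delta_0(h)$ be the simple zero of $g(0)$. For each $\vartheta$, the equation $\Psi=0$ has the unique solution
\[
 \Delta=\Delta_0(h)-h^{q-4}\bigl(V(\vartheta)+\cO(h)\bigr).
\]
As a function of $\vartheta$, this has exactly $q$ maxima and $q$ minima, all nondegenerate. They correspond to the fixed points with $\Psi'=0$, that is, to those with a multiplier $1$. The eigenvector is then the tangent $(1,W')$. The map $G$ permutes such points at fixed parameters and advances $\vartheta$ by $2\pi l/q+\cO(h)$. So the maxima form one orbit and have a common value $\Delta_+$, and the minima have a common value $\Delta_-$. The other two multipliers are $1\pm it\Omega_0(0)+\cO(h^2)$. They are conjugate and have product one. This proves the first three claims.

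For the fourth, consider one of these SCNS points. We have $\Delta_\pm-\Delta_0=\cO(\kappa/h)$ and $\partial_\Delta Z^0=\cO(h)$. Hence the three-jet of $Z$ at this point is within $\cO(\kappa)$ of that of $Z^0$ at $w=0$, $\Delta=\Delta_0$. The map $\id+tZ^0$ is already in the form \eqref{eq:cubic}, with $(u,z)$ given by $w$ and a translate of $\vartheta$. By $(*)$, the matrix in \eqref{eq:twist} for $G^q$, divided by $t$, is
\begin{equation}\label{eq:matrix}
 \begin{pmatrix}
 0&\alpha_1&\frac12hg'(0)+\cO(\kappa)\\
 -\alpha_1&\cO(\kappa)&\cO(\kappa)\\
 \cO(\kappa)&\cO(\kappa)&\frac12\Omega'(0)+\cO(\kappa)
 \end{pmatrix},
\end{equation}
where we have used $A_r=-\alpha$. To find $\alpha_1$, differentiate the identity $Z|_S=\Psi\,\partial_\vartheta$ twice along $S$ and apply the left eigenvector $\ell=d\vartheta+\cO(\kappa)$. Since $\ell\cdot DZ=0$, this gives
\[
 \alpha_1=\tfrac12\Psi''\,\bigl(1+\cO(\kappa)\bigr)=\tfrac12\kappa\bigl(V''+\cO(h)\bigr).
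\]
So $\alpha_1$ has exact order $\kappa$, and has opposite signs on the two boundaries. The last entry of the first row is $-\frac12h\cT m'(0)+\cO(h^2)$, which has the same sign on both. Exactly one boundary is therefore supercritical. The determinant of \eqref{eq:matrix} is
\[
 \tfrac12\alpha_1^2\,\Omega'(0)+\cO(h\kappa^2),
\]
which is nonzero because $\Omega_0'(0)\ne0$. This gives (R1). Condition (R2) follows from $\ell\cdot\partial_\Delta Z=h+\cO(h^2)$. Finally, the argument of the complex multiplier is the analytic function $qh\Omega_0(0)+\cO(h^2)$. For small $h>0$ it avoids the resonances of order at most four, and it satisfies (R3).
\end{proof}

\section{Resonant Coefficients}\label{sec:Coefficient}

To iterate \Th{string}, we must find an active resonance on the new arc.

\begin{thm}\label{thm:active}
If $P$ is admissible and $n$ is odd, then every regular arc for $f^n$ contains active resonances of arbitrarily large order $q=2^j+1$.
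\end{thm}

We scale the variables so that $a=1$. Until \Sec{Generic} we assume that $P$ is in class (i). In terms of the first coordinate $x_t$ of an orbit, \eqref{eq:map} is the recurrence
\begin{equation}\label{eq:rec}
 x_{t+2}=x_{t-1}+(\mu+3)(x_{t+1}-x_t)-\eps+Q(x_t,x_{t+1}),
\end{equation}
where $Q(x,x')=P(x,x'-x)\equiv x^2 \bmod 2$. By an SCNS point we now mean any complex $(\eps,\mu,\xi,\lambda)$ such that $\xi$ is fixed by $f^n$ with multipliers $1,\lambda,\lambda^{-1}$. These points form an algebraic set over $\Q$. When $\lambda$ has order $q$, the point is called active if \eqref{eq:curve} has no solution. This property is invariant under Galois conjugation.

\subsection{Reduction Modulo Two}

In this subsection all points are algebraic, and $|\cdot|$ is a fixed extension of the two-adic absolute value to $\Qb$. A number is \textit{integral} if its absolute value is at most one, and a \textit{unit} if it is equal to one. A tilde denotes reduction to the residue field $\F=\overline{\F}_2$. Reduction is a bijection from the roots of unity of odd order onto $\F\setminus\{0\}$.

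If $x_t$ is a periodic orbit, then $x_t+d_t$ is another solution of \eqref{eq:rec} when
\begin{equation}\label{eq:dev}
 d_{t+2}=\sigma_td_{t+1}+s_td_t+d_{t-1}+Q(d_t,d_{t+1}),
\end{equation}
where $\sigma_t=\mu+3+\partial_2Q(x_t,x_{t+1})$ and $s_t=-\mu-3+\partial_1Q(x_t,x_{t+1})$.

\begin{lem}\label{lem:integral}
At an SCNS point where $\lambda$ is a unit, the numbers $\sigma_t$ and $s_t$ are integral, and their reductions do not depend on $t$.
\end{lem}

\begin{proof}
Let $\Lambda=\max(1,|\sigma_0|,|s_0|)$ and $D=\max_{i,j}|x_i-x_j|$. By the ultrametric inequality there is a $k$ with $|x_k-x_0|=D$. The sequence $d_t=x_{t+k}-x_t$ solves \eqref{eq:dev}, and $|Q(d_0,d_1)|=D^2$ because $Q\equiv x^2$. The equation at $t=0$ then gives $D^2\le\Lambda D$, so $D\le\Lambda$. All second derivatives of $Q$ are divisible by two. Therefore
\[
 |\sigma_t-\sigma_0|\le|2|\Lambda,\qquad |s_t-s_0|\le|2|\Lambda ,
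\]
and it remains to show that $\Lambda=1$.

Suppose that $\Lambda>1$. If $|\sigma_0|=\Lambda$, then $|\sigma_t|=\Lambda\ge|s_t|$ for all $t$. The solution of the linear part of \eqref{eq:dev} with $(d_{-1},d_0,d_1)=(0,0,1)$ then has $|d_t|=\Lambda^{t-1}$ for $t\ge1$. If instead $|s_0|=\Lambda$, the solution with initial data $(1,0,0)$ grows at the same rate in backward time. But the multipliers are units, so by the Cayley-Hamilton theorem all positive and negative powers of $Df^n(\xi)$ are bounded. This is a contradiction.
\end{proof}

It follows that \eqref{eq:dev} has integral coefficients, and that it reduces to the \textit{autonomous} map
\[
 \tilde f(d_{-1},d_0,d_1)=(d_0,\ d_1,\ d_{-1}+\tilde s_0d_0+\tilde\sigma_0d_1+d_0^2).
\]
In characteristic two, the derivative of $\tilde f$ is a constant matrix $\mathsf M$, with characteristic polynomial
\[
 L(r)=r^3+\tilde\sigma_0r^2+\tilde s_0r+1 .
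\]
When $\tilde\lambda\ne1$ we can label its roots so that
\[
 r_1^n=1,\qquad r_2^n=\tilde\lambda,\qquad r_3=(r_1r_2)^{-1}.
\]

\begin{lem}\label{lem:mod2}
Let $n$ be odd, and let $\lambda$ have order $q=2^j+1\ge5$. If $r_1r_2^q=1$, then the SCNS point is active.
\end{lem}

\begin{proof}
Use the coordinates $(d_{-1},d_0,d_1)$, in which $G=f^n$ has integral coefficients and reduces to $\tilde f^n$. Let $K_1$ be the right eigenvector for $\lambda$, and $\ell_3$ the left eigenvector for $\lambda^{-1}$, both scaled to be integral with nonzero reduction. Since $q$ is odd, the matrices $DG-\lambda^k$ are invertible after reduction for $2\le k\le q-2$. So the polynomial $K$ of degree at most $q-2$ that solves \eqref{eq:curve} through that degree is integral. Its reduction is the unique solution of the reduced equations with linear coefficient $\tilde K_1$. Let $E$ be the coefficient of $v^{q-1}$ in $G(K(v))-K(\lambda v)$. The point is active if $\ell_3E\ne0$, so it is enough to show that $\tilde\ell_3\tilde E\ne0$.

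Write $r=r_2$. The reduced solution is a truncated additive series, like the Carlitz exponential:
\[
 \phi(v)=\sum_{i=0}^{j-1}k_iv^{2^i},\qquad k_0=1,\quad k_i=\frac{r^{2^i}}{L(r^{2^i})}\,k_{i-1}^2 .
\]
The denominators are nonzero, because $\tilde\lambda^{2^i}\notin\{1,\tilde\lambda,\tilde\lambda^{-1}\}$ for $1\le i<j$. Hence every $k_i$ is nonzero. Set $\hat K(v)=(\phi(v/r),\phi(v),\phi(rv))$. Using $L(r)=0$ and $\phi^2=\sum k_i^2v^{2^{i+1}}$, we obtain
\[
 \tilde f(\hat K(v))=\hat K(rv)+k_{j-1}^2\,v^{q-1}e_3,\qquad e_3=(0,0,1)^T .
\]
Iterating this $n$ times gives
\[
 \tilde f^n(\hat K(v))=\hat K(\tilde\lambda v)+k_{j-1}^2\,v^{q-1}\sum_{i=0}^{n-1}r^{i(q-1)}\,\mathsf M^{n-1-i}e_3+\cO(v^q).
\]
Thus $\tilde K=\hat K$, after rescaling $v$ by a unit. Now $\tilde\ell_3\mathsf M=r_3\tilde\ell_3$, and the hypothesis says that $r^{q-1}=r_3$. All $n$ terms therefore contribute equally:
\[
 \tilde\ell_3\tilde E=n\,r_3^{n-1}\,k_{j-1}^2\;\tilde\ell_3e_3 .
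\]
A left eigenvector of the companion matrix $\mathsf M$ has nonzero last component, and $n$ is odd. So this product is nonzero.
\end{proof}

For $n=1$ the hypothesis of the lemma holds automatically. For longer periods, we show that it is met somewhere on each SCNS curve.

\begin{lem}\label{lem:exists}
Let $n$ be odd, and let $\Gamma$ be an irreducible curve of SCNS points, defined over $\Qb$, on which $\lambda$ is not constant. For infinitely many $j$, the curve $\Gamma$ contains an active point with $\lambda$ of order $2^j+1$.
\end{lem}

\begin{proof}
Let $\chi(Y,\lambda)$ be the monic characteristic polynomial of the function $\sigma_0$ in the field extension $\Qb(\Gamma)/\Qb(\lambda)$. For all but finitely many values of $\lambda$, its roots are the values of $\sigma_0$ on the corresponding fiber of $\Gamma$.

Write each nonzero coefficient of $\chi$ as a constant times a ratio of integral polynomials with nonzero reductions. At units $\lambda$ outside finitely many residue classes, its absolute value equals that of the constant. By \Lem{integral}, the constant is integral. So $\chi$ has a monic reduction $\tilde\chi\in\F(\lambda)[Y]$. Outside finitely many residue classes, the roots of $\tilde\chi(\cdot,\tilde\lambda)$ are the values of $\tilde\sigma_0=r_1+r_2+r_3$ on the fiber over the unit $\lambda$.

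If $\tilde\lambda=r^n$, each such value has the form
\begin{equation}\label{eq:roots}
 \gamma_1+\gamma_2r+(\gamma_1\gamma_2r)^{-1},\qquad \gamma_1^n=\gamma_2^n=1,
\end{equation}
where $r_1=\gamma_1$ and $r_2=\gamma_2r$. There are finitely many pairs $(\gamma_1,\gamma_2)$. One of them therefore gives a root of $\tilde\chi(\cdot,r^n)$ for infinitely many $r$, and hence identically in $r$. After replacing $\gamma_2r$ by $r$, we may take this pair to be $(\gamma,1)$. Different pairs give different Laurent polynomials \eqref{eq:roots}, and these agree at only finitely many $r$. We conclude that, for all but finitely many $r\in\F$ and every $\lambda$ with $\tilde\lambda=r^n$, there is a point of $\Gamma$ over $\lambda$ with $r_1=\gamma$ and $r_2=r$.

Let $j$ be a large multiple of the order of $2$ modulo $n$. Then $q=2^j+1$ is coprime to $n$. Choose $r=r_0\gamma'$, where $r_0$ has order $q$ and $\gamma'$ is the $n$th root of unity with $\gamma'^q=\gamma^{-1}$. The order of $r$ is at least $q$, so $r$ is not exceptional when $j$ is large. Also, $r^n$ has order $q$ and $\gamma r^q=1$. Take $\lambda$ to be the root of unity of order $q$ that reduces to $r^n$, and apply \Lem{mod2}.
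\end{proof}

\subsection{Galois Conjugates}

The points given by \Lem{exists} need not be real. To move them onto a given arc we use the following theorem of Dvornicich and Zannier \cite[Cor.~1]{DZ07}; see also \cite[\S2]{Zannier10}.

\begin{quote}\itshape
Let $k$ be a number field, and let $k^c$ be obtained from it by adjoining all roots of unity. Suppose that $F\in k[X,Y]$ has positive degree in $Y$, and that $F(X^i,Y)$ is irreducible over $\Qb$ for every $i\ge1$. Then $F(\tau,Y)$ is irreducible over $k^c$ for all but finitely many roots of unity $\tau$.
\end{quote}

\begin{proof}[Proof of \Th{active} for class (i)]
The implicit function theorem used in \Sec{Regular} also applies in the complex domain. Thus, near a regular point, the set of SCNS points is a smooth complex curve with $\lambda$ as a coordinate. The arc therefore lies on one irreducible component $\Gamma$, which is a curve defined over $\Qb$.

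Let $e$ be the largest integer such that $\lambda=\tau^e$ for some $\tau\in\Qb(\Gamma)$. It exists because $e$ must divide the order of each zero of $\lambda$ on the smooth projective model of $\Gamma$. Then $\tau$ is not a proper power, so by Kummer theory $X^i-\tau$ is irreducible over $\Qb(\Gamma)$ for every $i$. In other words, $\Qb(\Gamma)$ and $\Qb(\tau^{1/i})$ are linearly disjoint over $\Qb(\tau)$. Choose a primitive element of $\Qb(\Gamma)/\Qb(\tau)$ that is integral over $\Qb[\tau]$, and let $F(\tau,Y)$ be its minimal polynomial. By linear disjointness, $F$ satisfies the hypothesis above. Let $k$ be a number field over which $\Gamma$, $\tau$ and this element are defined. Apart from finitely many points, $\Gamma$ is identified over $k$ with the curve $F=0$. Hence, \textit{over all but finitely many roots of unity, the fiber of $\tau$ is a single Galois orbit over $k^c$.}

On the regular arc, $\tau$ is a nonconstant analytic function of modulus one, in the usual absolute value. Its image contains an arc $I$ of the unit circle. \Lem{exists} gives active points at which $\tau$ is a root of unity $\tau_0$, of arbitrarily large order $N$. The conjugates of $\tau_0$ over $k$ are $\tau_0^g$, where $g$ ranges over a subgroup $H\subset(\Z/N\Z)^\times$ of index at most $[k:\Q]$. These become equidistributed as $N\to\infty$. Indeed, expanding the indicator function of $H$ in Dirichlet characters and using the standard bound for Gauss sums gives
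\[
 \Bigl|\sum_{g\in H}\tau_0^{ig}\Bigr|\le\sqrt{N|i|}=o(|H|)
\]
for each fixed $i\ne0$, and Weyl's criterion applies.

For large $N$, some conjugate $\tau_1$ of $\tau_0$ thus lies in $I$. The fiber over $\tau_1$ contains a conjugate of our active point, and it contains a point of the regular arc. Since the fiber is a single Galois orbit, the latter point is also active, with the same order $q$.
\end{proof}

\subsection{Almost Every Quadratic Form}\label{sec:Generic}

\begin{proof}[Proof of \Th{active} for class (ii)]
By the implicit function theorem, a subarc continues to a regular arc for all $(b',c')$ in a disk about $(b,c)$, with $\lambda$ ranging over a common interval. The disk contains a form of class (i). For that form, the arc has an active point whose multiplier $\lambda_0$ has order $2^j+1$, as large as we wish.

Now fix $\lambda=\lambda_0$ and let $(b',c')$ vary. The SCNS points form an algebraic set over $\Qb$. Along the continuation it is a smooth surface with $(b',c')$ as local coordinates, so the continuation lies in one irreducible component $\Sigma$. Solvability of \eqref{eq:curve} is a Zariski closed condition, defined over $\Qb$: the eigenspaces are given by polynomials in $DG$, and the lower-order equations have constant nonzero determinants. This condition fails at one point of $\Sigma$. The inactive points of $\Sigma$ therefore project into a plane curve defined over $\Qb$. Such a curve cannot contain the algebraically independent pair $(b,c)$.
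\end{proof}

\section{Pearls Around Pearls}\label{sec:Hierarchy}

We can now say precisely what the hierarchy is. For $\eta>0$, an \textit{$\eta$-pearl of period $N$} is an analytic chart $\psi$ on the ball $|U|^2+\zeta^2\le9$, whose images under $f^i$, $0\le i<N$, are disjoint. On the ball of radius two, the return map $\psi^{-1}f^N\psi$ must have the following properties.
\begin{itemize}
\item It has the form $\cR\circ(\id+hY)$. Here $\cR$ is a rotation about the $\zeta$-axis, $0<h<\eta$, and $Y$ is within $\eta$ of a Hill's vortex \eqref{eq:hill} in the $C^1$ norm.
\item It has two fixed points, the \textit{poles}, within $\eta$ of $(0,\pm1)$. They are saddle-foci of opposite types.
\item It has an invariant solid torus, the \textit{ring}. Its boundary is an analytic graph within $\eta$ of the torus $J=J_0$ of \eqref{eq:hill}, and on it the map is conjugate to a translation.
\end{itemize}
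A pearl $\cP'$ of period $Nq$ is \textit{strung on} the $\eta$-pearl $\cP$ if
\begin{itemize}
\item the $q$ images of $\cP'$ under powers of $f^N$ lie in the interior of the ring of $\cP$; and
\item there is a closed curve that passes through their $2q$ poles, has linking number $\pm1$ with each of their $q$ rings, and is within $\eta$ of the circle $|U|=1$, $\zeta=0$ of $\cP$ in the $C^1$ norm.
\end{itemize}

\begin{thm}\label{thm:main}
Let $P$ be admissible, let $\mu_0$ satisfy \eqref{eq:super}, and let $\eta_0,\eta_1,\ldots$ be any positive numbers. Every neighborhood of $(0,\mu_0)$ contains a Cantor set of parameters $(\eps,\mu)$, for each of which the map \eqref{eq:map} has an infinite sequence of pearls $\cP_0,\cP_1,\ldots$ such that
\begin{enumerate}
\item $\cP_k$ is an $\eta_k$-pearl of period $N_k$, where $N_0=1$ and each ratio $N_{k+1}/N_k$ has the form $2^j+1$;
\item $\cP_{k+1}$ is strung on $\cP_k$ for every $k$; and
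\item the orbits of the rings decrease to a Lyapunov stable Cantor set, on which $f$ is conjugate to the adding machine on $\varprojlim\Z/N_k\Z$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider a regular arc of points of odd minimal period $N$, and let $G=f^N$. By \Th{active}, the arc contains infinitely many active points with $q=2^j+1\ge q_0$. Choose one, $(p_*,\xi_*)$. Given $\eta$, the results of \Sec{Tori} show that every parameter in the open region \eqref{eq:scale}, with $h$ small enough, has an $\eta$-pearl $\cP$ of period $N$. As $h\to0$, these parameters tend to $p_*$, and the $N$ images of the pearl shrink to the distinct points of the orbit of $\xi_*$. By \Th{string}, the region contains a regular arc for $G^q$, whose points lie on the string $S$, inside $\cU$. Their minimal period under $f$ is $Nq$, which is again odd.

Repeat this construction on the new arc, at an active point $(p_*',\xi_*')$, to obtain a pearl $\cP'$ with scale $h'$. We claim that $\cP'$ is strung on $\cP$ when $h'$ is small. Since $p-p_*'=\cO(h'^2)$, the parameter stays in the region where $\cP$ and $S$ exist. The $q$ images of $\cP'$ shrink to the points $G^i(\xi_*')$, so they lie in $\cU$, and hence inside the ring of $\cP$. Their poles are fixed points of $G^q$ in $\cU$, so they lie on $S$. At $p_*'$, the embedded curve $S$ passes through each $G^i(\xi_*')$, tangent to the eigenvector with multiplier $1$. At $p$ it has moved by $\cO(h'^2)$, while the chart of $\cP'$ has size $h'$. Seen in the $i$th image of this chart, $S$ therefore converges in $C^1$ to the $\zeta$-axis as $h'\to0$. It crosses the disk $|U|\le1$, $\zeta=0$ once, transversely, and so it links the ring once. This proves the claim.

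To start the induction, \Lem{base} gives a regular arc of period one in the given neighborhood. At level $k$, choose two active points with different parameters on the current arc. Near each, choose a small closed disk of parameters, inside the corresponding region \eqref{eq:scale} and centered on the next regular arc. We can arrange that the two disks
\begin{itemize}
\item are disjoint, lie in the interior of the preceding disk, and have diameters less than $2^{-k}$; and
\item carry an $\eta_k$-pearl, strung on the preceding one if $k>0$, all of whose images have diameters less than $2^{-k}$.
\end{itemize}
The intersection of this binary tree of disks is a Cantor set, and each of its points has the first two properties.

For such a parameter let $T_k$ be the ring of $\cP_k$. The sets $O_k=\bigcup_if^i(T_k)$ are compact and invariant, and $O_{k+1}$ lies in the interior of $O_k$. The map $f$ cyclically permutes the $N_k$ components of $O_k$, and their diameters tend to zero. A point of $\bigcap O_k$ is thus specified by a compatible sequence of residues modulo $N_k$, and $f$ adds one to each. The $O_k$ form a basis of invariant neighborhoods of this set, so it is Lyapunov stable.
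\end{proof}

\section{Conclusion}

We have shown that the hierarchy of pearls proposed in \cite{DM09} occurs in the quadratic family, for almost every $P$ and arbitrarily close to any supercritical SCNS point of period one. Two facts allow the bifurcation to repeat. The first is geometric: the longitudinal twist of one bubble makes one side of its resonance supercritical, and its transverse twist supplies the longitudinal twist of the next. The second is arithmetic: active resonances are dense on every regular arc of odd period.

Several questions remain. Our proof does not cover every $P$. In particular it omits the values $(a,b,c)=(1,\frac12,\frac12)$ used for the computations in \cite{DM09}, though it covers rational forms arbitrarily close to them. At those values the cross term of $Q$ does not disappear modulo two. We also have no bound on the growth of the periods $N_k$, so the theorem gives no scaling law. Finally, we have not treated the saddle-center and torus-link cases of \cite[Conjecture 1]{DM09}. It would be interesting to know whether their resonant coefficients can be controlled in a similar way.

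\appendix

\section{Appendix: Tori with Small Twist}\label{app:KAM}

The following lemma is a version of the theorems of \cite{CS90, Xia92} with a polynomial smallness condition. The proof is the usual Newton iteration, and we include it in order to have this dependence.

\begin{lem}\label{lem:KAM}
There is an absolute constant $M$ such that the following holds for each $s>0$ and all sufficiently small $r>0$. Let
\[
 F(x,J)=\bigl(x+\omega(J)+f_1(x,J),\ J+f_2(x,J)\bigr),\qquad x\in\R^2/\Z^2,
\]
be real-analytic on $|\Imag x|<s$, $|J-J_0|<r$, with $J_0$ real. Suppose that
\begin{itemize}
\item[\rm(K1)] $|f_1|,|f_2|\le r^M$ and $|\omega'|\le r^{-1}$ on this domain;
\item[\rm(K2)] for each $k\in\Z^2\setminus\{0\}$, one of $|k\cdot\omega'|$ and $|k\cdot\omega''|$ is at least $r|k|$ on the whole real interval $|J-J_0|<r$; and
\item[\rm(K3)] every real-analytic graph $J=\varphi(x)$ in the domain meets its image.
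\end{itemize}
Then $F$ has an invariant analytic graph in the domain, on which it is conjugate to a translation.
\end{lem}

\begin{proof}
We describe one stage of the iteration. It recovers (K1) and (K2) with $r$ replaced by $r^{22}$, a new center, and $s$ reduced by $\cO(r)$. Below, $C$ denotes absolute constants that do not depend on $M$.

\textit{Choice of the center.} On the real interval $|J-J_0|<r/2$, the function $k\cdot\omega$ varies by $\cO(|k|)$. So there are $\cO(r^{-6})$ pairs $(k,l)\in\Z^2\times\Z$ with $0<|k|\le r^{-2}$ for which $|k\cdot\omega-l|<r^{17}$ somewhere on it. By (K2), each inequality holds on a set of length $\cO((r^{17}/r)^{1/2})=\cO(r^8)$. The total length is $\cO(r^2)$, so some $J_1$ in the interval avoids all of these sets. On the complex disk $|J-J_1|<r^{21}$ we then have
\begin{equation}\label{eq:divisor}
 |e^{2\pi ik\cdot\omega(J)}-1|\ge r^{17},\qquad 0<|k|\le r^{-2}.
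\end{equation}

\textit{A Newton step.} Suppose that $|f_1|,|f_2|\le\epsilon$, where $r^{26M}\le\epsilon\le r^M$, on a disk about $J_1$ whose radius $\varrho$ is a constant times $r^{21}$. Let $[f_i](J)$ be the average over $x$, and let $f_i^*$ be the sum of the Fourier modes with $0<|k|\le r^{-2}$. Using \eqref{eq:divisor}, solve
\[
 v(x+\omega,J)-v(x,J)=f_2^*,\qquad u(x+\omega,J)-u(x,J)=\omega'v+f_1^*
\]
for trigonometric polynomials with zero average. Then $\Phi=(x+u,J+v)$ is within $\epsilon r^{-C}$ of the identity. After the strip is narrowed by $r$, the discarded modes are bounded by $\epsilon r^{-C}e^{-1/r}\le\epsilon^2$. Narrow the strip by a further $\cO(r)$ and halve the radius. Cauchy's estimates then give
\[
 \Phi^{-1}F\Phi=\bigl(x+\omega+[f_1],\ J+[f_2]\bigr)+\cO(\epsilon^2r^{-C}).
\]

The accumulated change of coordinates is $C^1$-close to the identity. So each real torus $J=\text{const}$ in the new coordinates is a graph in the original ones, and by (K3) it meets its image. Hence $|[f_2]|\le\epsilon^2r^{-C}$ on the real diameter of the disk, while $|[f_2]|\le\epsilon$ on the whole disk. In each half-disk, the diameter has harmonic measure at least $\frac34$ at the points with $|J-J_1|<\varrho/20$. The two-constants theorem gives $|[f_2]|\le\epsilon^{7/4}r^{-C}$ there. Replace $\omega$ by $\omega+[f_1]$. If $M$ is large enough, the new errors are at most $\epsilon^{3/2}$ on the disk of radius $\varrho/20$.

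\textit{Iteration.} The changes in $\omega$, $\omega'$ and $\omega''$ are $\cO(r^{M-C})$, so \eqref{eq:divisor} persists up to a factor of two. We may therefore take eight Newton steps with the same center. Since $22<(3/2)^8<26$, the error is then at most $r^{22M}$, on a disk of radius at least $r^{22}$. The bounds on $\omega'$ in (K1) and on the derivatives in (K2) also hold with $r^{22}$ in place of $r$. This completes the stage.

Repeat it indefinitely. The total loss of strip width is less than $s/2$, and the $C^1$ distances of the transformations from the identity have a small sum. The nested disks shrink to a real point $J_\infty$, and the frequencies at $J_\infty$ converge to some $\omega_\infty$. The composed transformations, evaluated at $J_\infty$, converge on $|\Imag x|<s/2$ to an analytic embedding $\Phi_\infty$. Its image is a graph, and $F(\Phi_\infty(x))=\Phi_\infty(x+\omega_\infty)$.
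\end{proof}

\end{document}
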